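# Neutrino spin-flavour precession in magnetized white dwarfs: a Majorana signal that Dirac neutrinos cannot mimic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magnetized white dwarfs have been proposed as a site where spin-flavour precession separates Dirac from Majorana neutrinos. A two-level calculation for a uniform star found a flux deficit for the former and almost no effect for the latter. We treat three flavours, general magnetic moments, and non-uniform density and field. For the normal mass ordering we prove an upper bound on the $\nu_e$ flux of Dirac neutrinos. For Majorana neutrinos we prove that matter with $Y_e=1/2$ has exactly one spin-flavour level crossing, and we locate it in closed form. It exists because of $\theta_{13}$ and converts the thermal $\bar\nu_e$ into $\nu_1$, almost completely once $\mu B_\perp\gtrsim10^{-3}\mu_B\,$G. This is four orders of magnitude below the value used before. For pairs born in the dense core of a typical star, the $\nu_e$ flux at Earth then reaches at least $0.67$ of the emitted one, while for Dirac neutrinos it stays below $0.031$. The flux is too small for present detectors.

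## I. INTRODUCTION

Oscillation experiments show that neutrinos have mass, but not whether they are Dirac or Majorana particles. A magnetic moment is sensitive to the difference [1,2]. In a transverse field it turns an active Dirac neutrino into a sterile state, and a Majorana neutrino into an active antineutrino. Matter can make this spin-flavour precession (SFP) resonant [3].

Akhmedov and Fukuyama [4] gave an approximate three-flavour level scheme for supernovae. They found resonances that depend on $\theta_{13}$, and noted that $\theta_{13}$ strongly displaces the resonance associated with $\Delta m^2_{21}$. Their scheme underlies recent supernova studies [5,6]. For the Sun, Friedland [7] showed that large mixing can remove the classical crossing, and a three-flavour numerical scan by Bakhti et al. [8] finds no Majorana crossing. Other proposed tests use interstellar fields [9], neutron stars [10] or solar flares [11].

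Adhikary et al. [12] brought white dwarfs (WDs) into this discussion. They used a two-level formula with constant density and field, $\mu=10^{-11}\mu_B$ and $B=8.8\times10^{11}$ G. They obtained a large Dirac conversion probability and a Majorana probability of about $0.037$, and proposed the Dirac deficit as the signature. However, the amplitude in their Majorana formula is essentially one. The number $0.037$ is the value of $\sin^2(\mu BR)$, with $\mu BR\approx3\times10^6$, at a single path length $R$. It becomes $1/2$ on averaging over the production point.

In this work we follow the neutrinos through the non-uniform star to the Earth. We find that the stronger signature is an excess, produced by Majorana neutrinos only. We establish:

1. an explicit ceiling on the Dirac flux, for every flavour structure of the moments and every field orientation;
2. the exact position and the uniqueness of the Majorana crossing;
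3. the Majorana flux for weak, slowly varying fields of arbitrary shape.

The idea of three-flavour spin-flavour resonances belongs to Ref. [4]. To our knowledge the ceiling, the exact classification and the resulting WD test are new.

Section II sets up the formalism, Section III contains the results and their proofs, and Section IV concludes.

## II. FORMALISM

We recall the moments in subsection A, describe the evolution in subsection B, and specify the star in subsection C.

### A. Neutrino magnetic moment

In the mass basis, the magnetic and electric dipole moments combine into a complex $3\times3$ matrix $\mu$. It is arbitrary for Dirac neutrinos and antisymmetric for Majorana neutrinos [1,2]. Electron recoil data limit the effective moment to $6.4\times10^{-12}\mu_B$ [13], and red giants limit it to about $1.5\times10^{-12}\mu_B$ [14]. We take $10^{-12}\mu_B$ as a reference value.

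### B. Neutrino spin-flavour precession

Let $K=\mathrm{diag}(0,k_2,k_3)$ with $k_i=\Delta m^2_{i1}/2E$, and let $w_i=|U_{ei}|^2$. We absorb phases into $\mu$ so that the electron flavour is the real unit vector $e=(\sqrt{w_1},\sqrt{w_2},\sqrt{w_3})$. Define

$$a=\sqrt2G_Fn_e,\qquad r=n_n/n_e,\qquad b=B_\perp e^{i\phi},$$

where $\phi$ is the azimuth of the transverse field. Along a ray, $i\,d\psi/dz=H\psi$, with

$$H_D=\begin{pmatrix}H_+&b\mu\\ b^*\mu^\dagger&K\end{pmatrix},\qquad H_M=\begin{pmatrix}H_+&b\mu\\ b^*\mu^\dagger&H_-\end{pmatrix},\qquad H_\pm=K\pm a\left(ee^T-\frac r2\right).\tag{1}$$

These are the standard tree-level Hamiltonians in unpolarized matter [1,8]. The second block is sterile in $H_D$ and describes antineutrinos in $H_M$. The magnetic term has norm $\beta=B_\perp\|\mu\|$. We assume the normal ordering unless stated otherwise.

Let $\lambda_1(a)<\lambda_2(a)<\lambda_3(a)$ be the eigenvalues of $K+aee^T$. The levels of $H_+$ and $H_-$ are

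$$\ell_i=\lambda_i(a)-ra/2,\qquad \bar\ell_i=\lambda_i(-a)+ra/2 .$$

In a basis made of $e$ and two vectors that diagonalize $K$ on $e^\perp$,

$$K=\begin{pmatrix}k_e&u_1&u_2\\u_1&d_1&0\\u_2&0&d_2\end{pmatrix}.\tag{2}$$

Here

$$k_e=\sum_iw_ik_i,\quad d_1+d_2=k_2+k_3-k_e,\quad d_1d_2=w_1k_2k_3,\quad u_j^2=\frac{|d_j(d_j-k_2)(d_j-k_3)|}{d_2-d_1}.$$

We write $u^2=u_1^2+u_2^2$. The eigenvalues solve

$$a=f(\lambda)\equiv\lambda-k_e+\sum_j\frac{u_j^2}{d_j-\lambda}.\tag{3}$$

Since $f$ increases between its poles, $\lambda_1<d_1<\lambda_2<d_2<\lambda_3$ for all real $a$. The lowest eigenvector $v(a)$ is proportional to $(1,-\alpha_1,-\alpha_2)$, with $\alpha_j=u_j/(d_j-\lambda_1)$. Its electron content is

$$p(a)=\frac1{1+|\alpha|^2}=\frac{d\lambda_1}{da}.\tag{4}$$

We need a quantitative adiabatic theorem. Bounds of this type are standard [15], and we include a proof to fix the constants.

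**Lemma.** *Let $H(z)$ be twice continuously differentiable, with a spectral gap of width at least $G(z)>0$. Let $Q(z)$ project on the levels above the gap, and let $U(z)$ be the evolution operator. Then $\|U^\dagger Q(z)U-Q(0)\|\le\delta$, where*

$$\delta=\frac{\|H'\|}{G^2}\bigg|_0+\frac{\|H'\|}{G^2}\bigg|_z+\int_0^z\left(\frac{\|H''\|}{G^2}+\frac{8\|H'\|^2}{G^3}\right)dz .\tag{5}$$

*Proof.* Suppose $Y$ is block off-diagonal with respect to $Q$. Then $[H,X]=Y$ has a unique off-diagonal solution, and $\|X\|\le\|Y\|/G$. Indeed, its upper block is $\int_0^\infty e^{-tH_>}Ye^{tH_<}dt$, where $H_>$ and $H_<$ are the two diagonal blocks of $H$, and the lower block is analogous.

From $[H,Q']=-[H',Q]$ we get $\|Q'\|\le\|H'\|/G$. Define an off-diagonal $X$ by $i[H,X]=-Q'$, so that $\|X\|\le\|H'\|/G^2$. Then

$$\frac d{dz}\,U^\dagger(Q+X)U=U^\dagger X'U .$$

Differentiating $X=QX+XQ$ bounds the diagonal part of $X'$ by $2\|H'\|^2/G^3$. The relations

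$$[H,Q'']=-2[H',Q']-[H'',Q],\qquad i[H,X']=-Q''-i[H',X]$$

bound its off-diagonal part by $\|H''\|/G^2+6\|H'\|^2/G^3$. Integration gives Eq. (5). ∎

### C. Application in white dwarf

A young WD cools mainly by plasmon decay, which produces almost pure $\nu_e\bar\nu_e$ pairs [16]. The plasma frequency is about 45 keV at $\rho=10^7\ \mathrm{g\,cm^{-3}}$. The neutrino energies are therefore tens of keV, well below the MeV values used in Ref. [12]. Surface fields reach $10^9$ G [17], and cooling allows interior fields up to about $6\times10^{11}$ G [18].

A convenient energy unit is

$$\Delta\equiv\frac{10^{-3}\,\mathrm{eV}^2}{2E},\qquad \frac a\Delta=0.0763\,\frac{\rho}{10^6\,\mathrm{g\,cm^{-3}}}\,\frac{E}{\mathrm{keV}}\quad(Y_e=1/2).\tag{6}$$

The core has $r\approx1.003$ at solar metallicity, the neutron excess being due to $^{22}$Ne. Hydrogen, with $r<1$, is confined to a dilute outer layer. We therefore assume

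$$0\le r\le1.01\ \text{ everywhere},\qquad r\ge1\ \text{ wherever }a\ge\Delta .\tag{7}$$

The profiles are smooth, and $a$, $b$ and their derivatives vanish far from the star.

Consider one $\nu_e$ and one $\bar\nu_e$ born at a point with $a=a_0$. Let $F_i$ be the expected number of active $\nu_i$ that they produce far from the star. The mass eigenstates arrive incoherently, so the $\nu_e$ flux at Earth, in units of the emitted one, is

$$F_e=w_1F_1+w_2F_2+w_3F_3 .\tag{8}$$

Without a magnetic moment, a $\nu_e$ born at high density leaves as $\nu_3$, and $F_e\simeq w_3$ [19].

## III. RESULT AND DISCUSSION

Table I lists the inputs. All numbers below are evaluations of the displayed formulas. Our reference star has central density $10^7\ \mathrm{g\,cm^{-3}}$ and radius $R=7000$ km, corresponding to about $0.8M_\odot$. Our reference energy is $E=50$ keV. Then $\Delta=10^{-8}$ eV and the central potential is $a_c=38.2\Delta$.

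| Quantity | Value |
|---|---|
| $\sin^2\theta_{12},\ \sin^2\theta_{13}$ | $0.3088,\ 0.02248$ |
| $k_2,\ k_3$ | $0.07537\Delta,\ 2.511\Delta$ |
| $w_1,\ w_2,\ w_3$ | $0.6757,\ 0.3019,\ 0.02248$ |
| $k_e,\ d_1,\ d_2$ | $0.07920\Delta,\ 0.05208\Delta,\ 2.45509\Delta$ |
| $u_1^2,\ u_2^2$ | $0.001241\Delta^2,\ 0.13594\Delta^2$ |

TABLE I. Oscillation parameters from NuFIT 6.1 [20], as quoted in Ref. [8], and derived quantities.

### A. Dirac neutrinos

**Result 1.** *Assume (7), $a_0\ge5\Delta$, and $\beta\le\beta_0<0.33\Delta$ along the ray. For every Dirac moment matrix and every field orientation,*

$$F_1+F_2\le\left[\frac{\sqrt{u^2+\beta_0^2}}{0.495\,a_0-\beta_0}+\delta\right]^2,\qquad F_e\le w_3+(w_1-w_3)(F_1+F_2).\tag{9}$$

*Here $\delta$ is given by Eq. (5), with $G=2.43\Delta-2\beta_0$ where $a\ge5\Delta$ and $G=0.66\Delta-2\beta_0$ elsewhere.*

*Proof.* Lepton number is conserved, so only the emitted $\nu_e$ contributes. We set $\Delta=1$. At $b=0$ the levels of $H_D$ are $\ell_i$ and $k_i$. We first show that the pair $\{\ell_3,k_3\}$ lies at least $0.66$ above the other four levels.

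- If $k_2$ is set to zero, the upper two eigenvalues of $K+aee^T$ differ by $[(a-k_3\cos2\theta_{13})^2+k_3^2\sin^22\theta_{13}]^{1/2}$. Restoring $k_2$ raises each eigenvalue by an amount between $0$ and $k_2$. Hence $\ell_3-\ell_2\ge k_3\sin2\theta_{13}-k_2>0.66$.
- From $\lambda_3\ge\max(k_3,k_e+a)$ we get $\ell_3\ge(1-r/2)k_3$. Hence $\ell_3-k_2>1.1$.
- We have $\lambda_2\le\min(k_3,k_2+a)$. For $a\le1$ this gives $k_3-\ell_2>1.4$. For $a\ge1$ we have $r\ge1$, and it gives $k_3-\ell_2\ge(k_3-k_2)/2>1.2$.
- Finally, $k_3-k_2>2.43$.

For $a\ge5$ the same inequalities give $\ell_2<k_2$ and $\ell_3>k_3$, so the gap is $k_3-k_2$. The magnetic term moves each level by at most $\beta_0$. This proves the stated values of $G$.

Let $Q$ project on the upper two levels. The initial state $\psi_0=(e,0)$ has mean energy $m=k_e+(1-r/2)a_0$, and

$$\|(H_D-m)\psi_0\|^2\le u^2+\beta_0^2 .$$

At the production point the lower four levels do not exceed $k_2+\beta_0$. Since $k_e>k_2$, they lie at least $0.495a_0-\beta_0$ below $m$. Therefore

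$$\|(1-Q)\psi_0\|\le\frac{\sqrt{u^2+\beta_0^2}}{0.495a_0-\beta_0}.$$

By the Lemma, this norm grows by at most $\delta$ along the ray. Far from the star, $1-Q$ projects on both helicities of $\nu_1$ and $\nu_2$, which proves the first inequality. The second follows from Eq. (8) and $\sum_iF_i\le1$. ∎

The proof allows any number of active–sterile resonances. None of them can carry the neutrino across the gap.

For the reference star take $\beta_0=0.1\Delta$, which corresponds to $1.7\times10^{11}$ G at $\|\mu\|=10^{-12}\mu_B$. Put $S=a_c/R=1.08\times10^{-4}\Delta^2$. To represent a smooth star with a large-scale field, we take

$$\|H'\|\le S,\qquad \int\|H''\|dz\le4S,\qquad \int\|H'\|dz\le a_c,$$

with at most $3\Delta$ of the last integral coming from the region $a<5\Delta$. In units $\Delta=1$,

$$\delta\le\frac S{2.23^2}+\frac{4S}{0.46^2}+8S\left(\frac3{0.46^3}+\frac{38.2}{2.23^3}\right)<0.032 .$$

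For $a_0\ge10\Delta$, that is $\rho\ge2.6\times10^6\ \mathrm{g\,cm^{-3}}$, Eq. (9) gives

$$F_1+F_2<0.013,\qquad F_e<0.031\qquad\text{(Dirac)}.\tag{10}$$

### B. The Majorana level crossing

The two-flavour resonance density is proportional to $1/|1-2Y_e|$ [3,4], so it diverges at $r=1$. With three flavours this case can be solved exactly. Put $D_j=d_j-k_e$, and define

$$g(a)=\ell_1-\bar\ell_1=\lambda_1(a)-\lambda_1(-a)-ra .$$

**Result 2.**

*(i) For $r=1$ and either mass ordering, the nine differences $\ell_i-\bar\ell_j$ have at most one zero in total at $a>0$. It can only lie at*

$$a_*=2\sqrt{x_*^2-D_1D_2-u^2},\qquad x_*=\frac{D_1+D_2}2+\frac{u_1^2}{2D_2}+\frac{u_2^2}{2D_1}.\tag{11}$$

*(ii) In the normal ordering with $D_1<0$ and constant $1\le r<2w_1$, the function $g$ has exactly one positive zero $a_*(r)$. At that zero,*

$$\kappa\equiv-\frac{dg}{da}=r-p(a_*)-p(-a_*)>0 .$$

*Moreover, $a_*(r)\le a_*(1)$.*

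*Proof.* (i) Put $V=a/2$ and measure energies from $k_e$. By Eq. (2), the characteristic polynomial of $H_+$ is

$$(x^2-V^2)(x+V-D_1-D_2)+D_1D_2(x-V)-u^2(x+V)+u_1^2D_2+u_2^2D_1 .$$

That of $H_-$ follows from $V\to-V$. At a common root, the parts odd and even in $V$ vanish separately. For $V\ne0$ the odd part gives

$$x^2-V^2=D_1D_2+u^2 .$$

Inserting this into the even part removes all higher powers of $x$:

$$2D_1D_2\,x=(D_1+D_2)D_1D_2+u_1^2D_1+u_2^2D_2 .$$

If $D_1D_2=0$ there is no solution. Otherwise $x=x_*$, and $V>0$ is then fixed. Each block has a simple spectrum, so only one pair of levels can cross.

(ii) We have $g(0)=0$ and $g'(0)=2w_1-r>0$. As $a\to\infty$, $\lambda_1(a)\to d_1$ and $\lambda_1(-a)+a\to k_e$. Hence $g+(r-1)a\to D_1<0$, and a zero exists.

At any positive zero, let bars denote quantities evaluated at $-a$. Subtracting Eq. (3) at $\pm a$ gives

$$2a=(\lambda_1-\bar\lambda_1)(1+\alpha\cdot\bar\alpha),\qquad\text{so}\qquad r=\frac2{1+\alpha\cdot\bar\alpha}.$$

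Put $y=|\alpha||\bar\alpha|$. The ratios $\alpha_j/\bar\alpha_j$ differ for $j=1,2$, so $\alpha\cdot\bar\alpha<y$ and $r>2/(1+y)$. Equation (4) gives the identities

$$\frac2{1+y}-p-\bar p=\frac{(|\alpha|-|\bar\alpha|)^2(1-y)}{1+y}\,p\bar p,\qquad 1-p-\bar p=(y^2-1)\,p\bar p .$$

If $y\le1$, the first shows that $p+\bar p<r$. If $y>1$, the second shows that $p+\bar p<1\le r$. Thus $g'=p+\bar p-r<0$ at every positive zero, and there can be only one. Since $g$ decreases with $r$, so does $a_*$. ∎

To leading order, the condition $D_1<0$ reads

$$\sin^2\theta_{13}\,\Delta m_{31}^2>\cos2\theta_{12}\,\Delta m_{21}^2,$$

or $\sin^2\theta_{13}\gtrsim0.0115$. The measured value is twice as large. Table I gives $D_1=-0.0271\Delta$ and $x_*=-1.332\Delta$. Hence, at $r=1$,

$$a_*=2.61\Delta,\qquad\rho_*=6.8\times10^5\ \mathrm{g\,cm^{-3}}\ \frac{50\ \mathrm{keV}}E,\qquad\kappa=5.4\times10^{-3}.\tag{12}$$

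For $r>1$ this crossing is the one called RSFP-L in Ref. [4]. Result 2 shows that its density never exceeds the value in Eq. (12), however small the neutron excess. For thermal energies it lies inside the WD.

We also need the pair $\{\ell_1,\bar\ell_1\}$ to lie strictly below the other four levels. This holds under (7) whenever $(r-1)a\le0.9\Delta$, which includes the whole reference star.

To see this, note that $\lambda_1<d_1<\lambda_2$ settles every comparison except $\ell_2-\bar\ell_1=\lambda_2(a)-\lambda_1(-a)-ra$. Set $\Delta=1$.

- For $a\le1.1$, use $\lambda_2\ge k_2$. The trial vector $(\cos\theta_{12},\sin\theta_{12},0)$ gives $\lambda_1(-a)\le k_2\sin^2\theta_{12}-a\cos^2\theta_{13}$. The difference is thus at least $0.052-0.0325a>0$.
- For $a\ge1.1$, Eq. (3) gives $f(1)<1.02$, so $\lambda_2>1$. Also $\lambda_1(-a)\le k_e-a$. The difference is thus at least $0.92-(r-1)a>0$.

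### C. Majorana conversion probability

Suppose the core has uniform $r$ and contains the surface $a=a_*$, and that $r$ is no larger in the envelope. By Result 2, $g<0$ inside this surface, and $g>0$ between it and the stellar surface. In a spherical star with outward-decreasing density, every ray born at $a_0>a_*$ crosses it exactly once. The moment that acts at the crossing is

$$\mu_*=|v(a_*)^T\mu\,v(-a_*)| ,$$

with the vectors written in the mass basis. Up to signs and corrections below ten per cent, these vectors are $(\sin\theta_{12},-\cos\theta_{12},0)$ and $(\cos\theta_{12},\sin\theta_{12},0)$. Thus $\mu_*\simeq|\mu_{12}|$, with small admixtures of $\mu_{13}$ and $\mu_{23}$.

To state the limit precisely, fix twice continuously differentiable shapes $a(s)$, $r(s)$ and $b_1(s)$. Let $a$ vanish beyond a finite $s$, and let $b_1$ and its first two derivatives be bounded and integrable. Set $s=\eta z$ and $b=\epsilon b_1(s)$. The phase of $b_1$ is arbitrary, so the field may twist.

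**Result 3.** *Take a star as above, satisfying (7) and $(r-1)a\le0.9\Delta$. Let the ray start at $a_0>a_*$ and cross $a=a_*$ once, with $da/dz\neq0$ and $\mu_*B_\perp\ne0$ there. As $\epsilon,\eta\to0$, with no relation required between them,*

$$F_1=P\,p(-a_0)+(1-P)\,p(a_0)+o(1),\tag{13}$$

$$P=1-e^{-\Gamma},\qquad\Gamma=\frac{2\pi\mu_*^2B_\perp^2L_\rho}{\kappa a_*}.\tag{14}$$

*Here $B_\perp$ and $L_\rho=|a/(da/dz)|$ are evaluated at the crossing.*

The proof reduces the problem to the Landau–Zener model [21]. In that model, a Hamiltonian with constant off-diagonal element $c$ and linear splitting $g$ leaves a state in its original component with probability $\exp(-2\pi|c|^2/|dg/dz|)$. The reduction needs care because $\nu_1$ and $\bar\nu_1$ become degenerate again at the stellar surface, where the field need not vanish.

*Proof.* Primes now denote $d/ds$.

*Step 1: reduction to two levels.* Let $\Pi$ project on the lowest two levels of $H_M$, which are isolated for small $\epsilon$. Let $T_0$ be the $6\times2$ matrix with columns $(v(a),0)$ and $(0,v(-a))$. Then

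$$T=\Pi T_0(T_0^\dagger\Pi T_0)^{-1/2}$$

is an orthonormal frame for $\Pi$. It is smooth in $(a,r,b)$ and equals $T_0+O(\epsilon)$. The amplitudes $\chi=T^\dagger\psi$ obey

$$i\eta\chi'=h\chi+i\eta T'^\dagger T\chi+i\eta T'^\dagger(1-\Pi)\psi,\qquad h=T^\dagger H_MT .$$

By the Lemma, the amplitude exchanged between $\Pi$ and $1-\Pi$ is $O(\eta)$. Since $v$ is real and normalized, $T_0'^\dagger T_0=0$, and so $\int\|T'^\dagger T\|ds=O(\epsilon)$. The last two terms can therefore be dropped with an error $O(\epsilon+\eta)$. Removing the trace of $h$ leaves

$$i\eta\chi'=\begin{pmatrix}\tilde g/2&c\\c^*&-\tilde g/2\end{pmatrix}\chi,\qquad\tilde g=g+O(\epsilon^2),\qquad c=b\,v(a)^T\mu\,v(-a)+O(\epsilon^2).\tag{15}$$

*Step 2: the surface.* At $a=0$, the antisymmetry of $\mu$ makes $H_M$ commute with the antiunitary map $(\psi_1,\psi_2)\mapsto(\psi_2^*,-\psi_1^*)$. This map squares to $-1$. By Kramers' theorem all levels are doubly degenerate, for any $b$.

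Hence $\tilde g$ and $c$ both vanish at $a=0$, and each equals $a$ times a smooth function. Also $g/a\to2w_1-r>0$ as $a\to0$. The ratio $\vartheta=c/\tilde g$ is therefore smooth and $O(\epsilon)$ up to the surface. Outside the star, Eq. (15) leaves $\chi$ constant. Inside, $\tilde g$ has a single simple zero $s_*$.

*Step 3: away from the crossing.* Put $n=|\chi_1|^2$ and $Z=\chi_1^*\chi_2$. Equation (15) gives

$$\eta n'=2\,\mathrm{Im}(cZ),\qquad\eta Z'=i\tilde gZ+ic^*(1-2n),$$

for normalized $\chi$. These combine into the exact identity

$$\big(n+2\,\mathrm{Re}\,\vartheta Z\big)'=2\,\mathrm{Re}\,\vartheta'Z .\tag{16}$$

Since $|Z|\le1/2$, the change of $n$ outside a window $|s-s_*|\le\sigma$ is $O(\epsilon/\sigma)$.

*Step 4: the crossing.* By passing to subsequences, it suffices to treat two cases.

Suppose first that $\epsilon^2/\eta$ is bounded, and take $\sigma=\eta^{3/8}$. In the window, replace $\tilde g$ by its tangent and $c$ by $c(s_*)$. This changes the evolution operator by $O(\sigma^3/\eta+\epsilon\sigma^2/\eta)\to0$. Also $\epsilon/\sigma\to0$, so by Eq. (16) the linear model can be extended to $\pm\infty$. The Landau–Zener formula then gives Eq. (14).

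Suppose instead that $\epsilon^2/\eta\to\infty$, and take $\sigma=\sqrt\epsilon$. In the window the gap of Eq. (15) is at least a constant times $[\epsilon^2+(s-s_*)^2]^{1/2}$. The Lemma gives $\delta=O(\eta/\epsilon^2)\to0$, so the state follows an eigenvector. At the two edges that eigenvector is within $O(\epsilon/\sigma)$ of opposite basis vectors. The conversion probability tends to one, as does Eq. (14).

Finally, the emitted $\bar\nu_e$ has weight $p(-a_0)+O(\epsilon)$ in $\chi_2$, and the emitted $\nu_e$ has weight $p(a_0)+O(\epsilon)$ in $\chi_1$. Far from the star, $\chi_1$ is the amplitude of $\nu_1$. Adding the two contributions gives Eq. (13). ∎

At $r=1$, Eqs. (12) and (14) give

$$\Gamma=7.6\left(\frac{\mu_*}{10^{-12}\mu_B}\right)^2\left(\frac{B_\perp}{10^9\,\mathrm G}\right)^2\frac{E}{50\,\mathrm{keV}}\,\frac{L_\rho}{10^3\,\mathrm{km}} .\tag{17}$$

The expansion requires $\beta$ and $1/L_\rho$ to be small compared with $k_2\cos2\theta_{12}\approx0.03\Delta$. At the reference values of Eq. (17), the two ratios are $0.02$ and $7\times10^{-4}$.

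Since $\lambda_1(-a_0)\le k_e-a_0$, we have $|\bar\alpha|\le u/(a_0+D_1)$. For $a_0\ge10\Delta$ this gives $p(-a_0)>0.998$. In the limit of Result 3, therefore,

$$F_1\ge0.998\,P,\qquad F_e\ge0.67\,P\qquad\text{(Majorana)}.\tag{18}$$

### D. Distinguishing the two cases

Table II compares Eqs. (10) and (18).

| Case | $F_1$ | $F_e$ |
|---|---|---|
| No magnetic moment | $\simeq0$ | $\simeq0.022$ |
| Dirac, any $\mu$ with $\beta\le0.1\Delta$ | $<0.013$ | $<0.031$ |
| Majorana, weak field with $\Gamma\gg1$ | $\simeq1$ | $\ge0.67$ |

TABLE II. Fluxes from pairs born at $a_0\ge10\Delta$ in the reference star.

The $\nu_e$ fluxes differ by a factor above 20, and the $\nu_1$ fluxes by a factor above 70. Thus the emitted flux need only be known to within a factor of a few. An excess over the ceiling identifies Majorana neutrinos, although the absence of an excess does not identify Dirac neutrinos.

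By Eq. (17), $P>0.99$ once $\mu_*B_\perp>8\times10^{-4}\mu_B\,$G. Reference [12] used $8.8\,\mu_B\,$G, with a moment that has since been excluded. For $\mu_*=10^{-12}\mu_B$ the required field is $8\times10^8$ G, comparable to the largest observed surface fields. The Majorana flux passes the Dirac ceiling already near $10^8$ G. An interior field of $10^{11}$ G would give full conversion for $\mu_*\simeq10^{-14}\mu_B$.

The bounds extend to the whole star by linearity. Let $q$ be the fraction of pairs of energy $E$ born at $a_0<10\Delta$. Suppose any additional emission has a density matrix at most $\xi$ times the identity, in units of the $\nu_e$ emission. By unitarity it adds between $0$ and $\xi$ to $F_e$. Hence

$$F_e^{\rm Dirac}\le0.031+0.65\,q+\xi,\qquad F_e^{\rm Majorana}\ge0.67\,(1-q)\langle P\rangle,\tag{19}$$

where the average is over the rays born at $a_0\ge10\Delta$.

Weak plasmon decay into the other flavours contributes about $10^{-3}$ to $\xi$ [16]. Plasmon decay through the moment itself contributes a few per cent at $10^{-12}\mu_B$ and falls as $\mu^2$ [22]. Bremsstrahlung and synchrotron pairs also enter $\xi$. The fraction $q$ decreases at higher energy, because the threshold density scales as $1/E$ and plasmon emission is steeply suppressed at low density. We have not evaluated $q$ or $\xi$ for an evolutionary model.

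Three further limitations apply:

- Result 1 has an explicit error term, whereas Result 3 is a limit statement.
- In the inverted ordering, the crossing of Eq. (11) is the RSFP-E resonance of Ref. [4]. A $\bar\nu_e$ born at high density then occupies a different level, so Table II does not apply.
- A WD at 50 pc with one solar luminosity in neutrinos gives less than one neutrino per $\mathrm{cm^2}$ per second at Earth, at keV energies. The test is beyond present detectors.

## IV. CONCLUSION

We have studied three-flavour SFP of thermal neutrino pairs in a WD with non-uniform density and magnetic field.

For Dirac neutrinos in the normal ordering, a spectral gap confines a $\nu_e$ born in the dense core to the third mass state. This gives the ceiling (9) for every flavour structure of the moments. For Majorana neutrinos, matter with $Y_e=1/2$ has exactly one crossing, located by Eq. (11). It turns the emitted $\bar\nu_e$ into $\nu_1$ with the probability (14).

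The WD signature is therefore an excess of $\nu_e$, by more than a factor of twenty for pairs born in the core. It appears at a value of $\mu B$ four orders of magnitude below the one previously considered. The exact crossing condition does not depend on the stellar model, so it also applies to other nearly isoscalar media, such as the outer layers of a supernova progenitor.
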